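# Exact Landau levels from relativistic rotation in flat spacetime

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that rigid rotation can produce an infinitely degenerate Landau level in Minkowski spacetime, with the field confined inside the light cylinder. The trap is a local electrostatic potential, independent of energy and angular momentum. For planar Klein-Gordon and Dirac fields of any mass, we give the trap and the wave functions explicitly and prove that the level is gapped. For a sufficiently heavy scalar field, an additional scalar potential lets us flatten a prescribed excited level instead. In a broad class of traps, we prove that two scalar levels can never be flat together.

## 1. Introduction

Many effects of a strong magnetic field come from the degeneracy of the Landau levels. The fractional quantum Hall effect is one example, and the magnetic catalysis of a fermion condensate is another [1]. Nonrelativistic rotation gives the same degeneracy once a harmonic trap balances the centrifugal force [2,3].

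Mameda and Yamamoto asked whether this survives in relativistic theory [4]. For a scalar field in a frame with angular velocity $\Omega$, they found the Landau-like spectrum

$$
|\varepsilon|=\Omega(2n+1)+\sqrt{\Omega^2(2n+1)^2+p_z^2+m^2}
$$

by adding the potential $\ell^2\Omega^2+\varepsilon^2\Omega^2r^2$. Two difficulties remain. First, this potential depends on the energy $\varepsilon$ and the angular momentum $\ell$, so each state needs its own trap. Second, the boundary required by causality is neglected. The positive-energy states have $\langle r^2\rangle=(2n+\ell+1)/(\varepsilon\Omega)$, so all but finitely many in each level lie mainly outside the light cylinder $r=1/\Omega$.

Exact Landau levels are known in curved spacetime. The spectrum above occurs in the Som-Raychaudhuri universe [5], where the states with large angular momentum lie beyond the radius at which circles become timelike [6]. Anti-de Sitter space at critical rotation gives a causal realization [7]. In flat spacetime, causal boundaries have been studied for free fields [8–10] and in a magnetic field [11], and the resulting energies depend on angular momentum. We know of no earlier exact Landau level generated by rigid rotation in flat spacetime with a local trap and a causal boundary.

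In this paper we construct such levels for scalar and Dirac fields. Their energies are exactly $m+\Omega$ and $m+\Omega/2$, and their gaps are bounded below uniformly in the mass and the angular momentum. We also show that, for a scalar field, one flat level is the most that a broad class of traps can give.

## 2. Classical theory

The rotating metric is

$$
ds^2=dt^2-dr^2-r^2(d\theta+\Omega\,dt)^2-dz^2 .
$$

We use units with $\Omega=1$, place a wall at the light cylinder $r=1$, and write

$$
u=\sqrt{1-r^2},\qquad \gamma=1/u,\qquad D=r\partial_r .
$$

A particle moving in the plane with electrostatic energy $U(r)$ has the Hamiltonian

$$
H=\sqrt{m^2+p_r^2+\ell^2/r^2}-\ell+U\ \ge\ mu+U .
$$

This is the Cauchy-Schwarz inequality, and it is saturated by corotating orbits. All these orbits are degenerate if $U=m(1-u)$, which reduces to the harmonic trap at small $r$. Our task is to find the exact quantum version of this potential. In the inertial frame there is no magnetic field.

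The spatial metric of corotating observers, $dr^2+\gamma^2r^2d\theta^2$, is conformal to the unit disk with coordinate

$$
\zeta=w(r)e^{i\theta},\qquad w=\frac{r\,e^{u}}{1+u},\qquad D\ln w=u. \tag{1}
$$

The function $w$ is familiar from Kapteyn's inequality for Bessel functions [12]. It satisfies $w\ge r$, with $w\simeq er/2$ at the axis and $1-w^2\simeq 2u^3/3$ at the wall. Throughout, $e$ is Euler's number.

## 3. Scalar theory

Consider a complex field $\phi=e^{-i\varepsilon t+ip_zz+i\ell\theta}\Phi(r)$ with electrostatic energy $U(r)$ and scalar potential $V(r)$. The Klein-Gordon equation reads

$$
\Big[\partial_r^2+\frac1r\partial_r-\frac{\ell^2}{r^2}+(\varepsilon+\ell-U)^2-M^2-V\Big]\Phi=0, \tag{2}
$$

where $M=\sqrt{m^2+p_z^2}$. Our constructions apply at fixed $M$, that is, to a planar system or to one longitudinal mode of a slab.

A *mode* is a nonzero solution with

$$
\Phi(1)=0,\qquad \int_0^1\Big(|\Phi'|^2+\frac{\ell^2}{r^2}|\Phi|^2\Big)r\,dr<\infty .
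$$

A real energy is *flat* if it has a mode for every sufficiently large positive $\ell$. A trap is *admissible* if $U$ and $V$ are real and continuous on $[0,1)$ and, for some constant $C$,

$$
|U|\le C\gamma,\qquad -C\gamma^2\le V\le C\gamma^4. \tag{3}
$$

We treat in turn the lowest level, an arbitrary level, and the obstruction to two levels.

### (I) The lowest level

Set $V=0$ and let $M\ge0$. Define

$$
h=r^Mu^2\,{}_2F_1(\alpha_+,\alpha_-;2;u^2),\qquad
\alpha_\pm=1+\frac{M\pm\sqrt{M^2+1/4}}{2},
$$

and choose the trap

$$
U=M+1-W,\qquad W=\frac{\gamma}{2}+uN,\qquad N=\frac12-\frac{Dh}{h}. \tag{4}
$$

*The energy $\varepsilon_0=M+1$ is flat, and its modes are*

$$
\Phi=f\,w^\ell,\qquad f=\exp\Big[-\int_0^r r'N(r')\,dr'\Big],\qquad \ell=0,1,2,\dots \tag{5}
$$

*All mode energies are real. Every other mode of positive Klein-Gordon norm has $\varepsilon>\varepsilon_0+1$, and $\varepsilon>\varepsilon_0+7/4$ if $M\ge1/2$. Every mode of negative norm has $\varepsilon<\varepsilon_0-2$.*

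We first verify the solutions. Since $\alpha_\pm>0$, the hypergeometric series is positive, so $h>0$ on $(0,1)$. The hypergeometric equation is equivalent to

$$
D^2h=\big(M^2-\tfrac14r^2\gamma^2\big)h, \tag{6}
$$

and therefore

$$
DN=N^2-N+\tfrac14\gamma^2-M^2. \tag{7}
$$

Because $\alpha_++\alpha_--2=M$, the hypergeometric function grows like $r^{-2M}$ at the axis, or logarithmically if $M=0$. This gives $N(0)=M+1/2$ and $U(0)=0$. At the wall, $N=2\gamma^2+O(1)$. Hence the trap is admissible, and $f$ vanishes linearly in $1-r$.

For real $\nu$, let

$$
S_\nu=D\ln(fw^\nu)=\nu u-r^2N .
$$

Equations (4) and (7) give

$$
DS_\nu+S_\nu^2=\nu^2+r^2\big[M^2-(\nu+W)^2\big]. \tag{8}
$$

At $\nu=\ell$ this is Eq. (2) with $\varepsilon=\varepsilon_0$. Thus all the functions (5) are modes.

To control the rest of the spectrum, we need the bounds

$$
N>c\gamma^2,\qquad \delta N+DN>0\qquad(0<r<1). \tag{9}
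$$

They hold with $(c,\delta)=(1/2,1)$ for all $M$, and with $(c,\delta)=(1,1/4)$ for $M\ge1/2$. Both hold near the wall, so it suffices to show that each difference has negative derivative at any zero. At a zero of $N-c\gamma^2$, Eq. (7) gives

$$
D(N-c\gamma^2)=(c^2-2c)\gamma^4+\big(c+\tfrac14\big)\gamma^2-M^2<0 .
$$

At a zero of $\delta N+DN$, it gives

$$
D(\delta N+DN)=-\delta N(2N-1+\delta)+\tfrac12\gamma^2(\gamma^2-1)<0,
$$

where we used $N>c\gamma^2$. This proves Eq. (9). In particular, $W>1$ on $(0,1)$.

Now take any mode and put $E=\varepsilon-\varepsilon_0$. At the axis, $\Phi\propto r^{|\ell|}[1+O(r^2)]$. At the wall, the coefficients of Eq. (2) are $O(1/x)$ with $x=1-r$, so Hardy's inequality shows that each partial wave has discrete spectrum. Finite gradient energy gives $\Phi=O(x^{1/2})$, and inserting this repeatedly into Eq. (2) gives

$$
\Phi=Ax+O(x^2),\qquad D\Phi=-A+O(x). \tag{10}
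$$

Normalize $\int|\Phi|^2r\,dr=1$ and denote averages in this measure by brackets. Multiplying Eq. (2) by $r\Phi^*$ and using Eq. (8), we obtain

$$
E^2+2\mu E=X_\ell\equiv\int_0^1|D\Phi-S_\ell\Phi|^2\frac{dr}{r},\qquad \mu=\ell+\langle W\rangle .
$$

The boundary terms vanish by the behavior just found. Hence

$$
E=-\mu\pm\sqrt{\mu^2+X_\ell}
$$

is real. The sign is that of the Klein-Gordon norm, which is proportional to $E+\mu$.

For $\ell=-k<0$, Eq. (8) gives $X_{-k}=X_k+4k\langle W\rangle$, so the square root is at least $k+\langle W\rangle$. The upper sign gives $E\ge2k$, and the lower sign gives $E<-2$.

For $\ell\ge0$, the lower sign gives $E\le-2\mu<-2$. The upper sign gives $E\ge0$, with equality only for the modes (5).

It remains to exclude $0<E\le2-\delta$ for $\ell\ge0$. We use a Darboux transformation [13]. Take $\Phi$ real with $\Phi\simeq r^\ell$ at the axis, put $\nu=\ell+E$, and define

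$$
\xi=S_\nu\Phi-D\Phi,\qquad \Xi=r^{-E}fw^\nu>0 .
$$

Equations (2) and (8) imply

$$
D\xi=-S_\nu\xi+(\nu^2-\ell^2)\Phi,\qquad
D^2\xi=\big[S_\nu^2-(DS_\nu)-\nu^2+\ell^2\big]\xi .
$$

The Wronskian $K=\Xi D\xi-\xi D\Xi$ therefore obeys

$$
DK=2r^2\Big[\nu\Big(\gamma-\frac{E}{1+u}\Big)+(2-E)N+DN\Big]\Xi\,\xi. \tag{11}
$$

The bracket is positive by Eq. (9) and $\gamma\ge2/(1+u)$.

At the axis, $K\to0$ and $\xi\simeq Er^\ell>0$. As long as $\xi>0$, Eq. (11) makes $K$ positive and increasing. Then $\xi/\Xi$ increases, so $\xi$ cannot vanish. It follows that $K$ is positive and increasing on all of $(0,1)$.

At the wall, however, $S_\nu=-1/x+O(1)$. By Eq. (10), both $\xi$ and $\Xi$ are $O(x)$ with bounded derivatives, so $K\to0$. This contradiction proves the gap.

The trap (4) also has the correct nonrelativistic limit. For $M\ge1$, the function $d=N-M-1/2$ obeys

$$
Dd=(d+2M)d+\tfrac14r^2\gamma^2,\qquad d+2M\ge M .
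$$

Sturm comparison in Eq. (6) gives $N-1/2\le M\coth(M|\ln r|)$. Together with Eq. (9), this implies $|d(1/2)|\le M$. Integrating inward, we find

$$
|d|\le M(2r)^M+\frac{1}{12M}\qquad(r\le1/2).
$$

Hence $U=Mr^2/2+o(1)$ as $M\to\infty$ at fixed $Mr^2$. Near the wall, in contrast, $U\simeq-5\gamma/2$. This attraction compensates the zero-point energy of states pressed against the wall.

### (II) An arbitrary level

We next use both potentials. At a given energy, put

$$
W=\varepsilon-U,\qquad \rho=\ln w,\qquad \Phi=u^{-1/2}\Psi .
$$

Since $D=u\partial_\rho$ and $\partial_\rho u=-r^2\gamma^2$, Eq. (2) becomes

$$
\big[-\partial_\rho^2+(\ell-a)^2+Y\big]\Psi=0, \tag{12}
$$

with

$$
a=r^2\gamma^2W,\qquad
Y=r^2\gamma^2\Big[M^2+V-\gamma^2W^2+\frac{\gamma^2-5\gamma^4}{4}\Big]. \tag{13}
$$

Equation (12) is the magnetic Schrödinger equation on the disk $|\zeta|<1$, with flux $2\pi a$ inside radius $w$. Near the axis it reproduces the rule $qB\leftrightarrow2\varepsilon\Omega$ of Ref. [4], where $q$ is the charge. The correspondence (13) holds all the way to the wall, and it can be solved for $U$ and $V$.

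We apply it to the Landau problem on the hyperbolic plane [14]. For an integer $n\ge0$ and a constant $b\ge n+1$, take

$$
a=\frac{2bw^2}{1-w^2},\qquad Y=-\frac{4\lambda w^2}{(1-w^2)^2},\qquad \lambda=(2n+1)b-n(n+1).
$$

The corresponding trap is

$$
U=\varepsilon_n-W,\qquad W=\frac{2b\,u^2w^2}{r^2(1-w^2)},\qquad \varepsilon_n=\frac{e^2b}{2},
$$

$$
M^2+V=\gamma^2W^2\Big(1-\frac{\lambda r^2}{b^2w^2}\Big)+\frac{5\gamma^4-\gamma^2}{4}. \tag{14}
$$

Here $n$ and $b$ are fixed parameters, and the same two functions of $r$ act on every mode. The trap is admissible because $W\simeq3b\gamma$ at the wall. The local mass squared $M^2+V$ is positive because $\lambda\le b^2$ and $r\le w$.

*In this trap the energy $\varepsilon_n$ is flat, with modes*

$$
\Phi=u^{-1/2}w^\ell(1-w^2)^{b-n}P_n^{(\ell,\,2b-2n-1)}(1-2w^2),\qquad \ell\ge-n. \tag{15}
$$

To check this, put $\tau=w^2$ and $\Psi=w^\ell(1-\tau)^{b-n}g(\tau)$. Equation (12) becomes the Jacobi equation

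$$
\tau(1-\tau)g''+\big[\ell+1-(\ell+1+2b-2n)\tau\big]g'+n(\ell+2b-n)g=0 .
$$

For $\ell\ge0$ its polynomial solution has $n$ nodes. For $-n\le\ell<0$ it contains the factor $\tau^{|\ell|}$, so $\Phi$ is again regular at the axis. At the wall, $\Phi$ vanishes at least as fast as $(1-r)^{5/4}$. The range of $\ell$ is exactly that of the $n$th magnetic Landau level.

For $M\ge3(n+1)$, we can fix $b\ge n+1$ by requiring $V(0)=0$. Restoring $\Omega$, we obtain

$$
\varepsilon_n=(2n+1)\Omega+\sqrt{M^2-(e^2-4)\,n(n+1)\,\Omega^2}. \tag{16}
$$

Thus $\varepsilon_n-M$ tends to the nonrelativistic value $(2n+1)\Omega$.

For large $b$ this trap has no growing modes. Let $W_*=\min W>0$ and $\beta^2=1-\lambda/b^2$, so that $M^2+V\ge\beta^2\gamma^2W^2$. The function $W/b$ does not depend on $b$, and $\beta\to1$ as $b\to\infty$. Hence $\beta\gamma W\ge W-W_*$ for large $b$. Integrating Eq. (2) against $r\Phi^*$ then gives a real quadratic in $\varepsilon$, with positive leading coefficient, that is negative at $\varepsilon=\varepsilon_n-\ell-W_*$. Both roots are therefore real.

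### (III) Two levels

The constructions above need a singular $U$ and flatten one level at one value of $p_z^2$. Within the class (3), these restrictions are necessary.

*An admissible trap has at most one flat pair $(\varepsilon,p_z^2)$. It has none if $U/\gamma\to0$ at the wall.*

In particular, an admissible scalar potential alone never produces a flat level.

For the proof we use the scale $\ell^{-2/3}$ known from the asymptotics of Bessel zeros [12]. Take real modes at a flat energy and put

$$
s=\ell^{2/3}(1-r),\qquad y\propto\sqrt r\,\Phi,\qquad \int y^2ds=1 .
$$

We extend $y$ by zero to $s>\ell^{2/3}$. For $0<s<\ell^{2/3}$, Eq. (2) becomes

$$
y''=vy,\qquad v=\ell^{-4/3}\Big[\frac{\ell^2-1/4}{r^2}+M^2+V-(\varepsilon+\ell-U)^2\Big].
$$

Below, $C$ denotes constants independent of $\ell$. From $r^{-2}-1\ge2(1-r)$ and $\gamma\le\ell^{1/3}s^{-1/2}$, we have

$$
v\ge s-2\ell^{-1/3}|\varepsilon-U|-C\ell^{-2/3}/s .
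$$

Since $\int(y'^2+vy^2)\,ds=0$, it follows that

$$
I\equiv\int(y'^2+sy^2)\,ds\le2\ell^{-1/3}\!\int|\varepsilon-U|\,y^2ds+C\ell^{-2/3}\!\int\frac{y^2}{s}\,ds. \tag{17}
$$

Hardy's inequality $\|y/s\|\le2\|y'\|$ bounds the right side by $C(I^{1/4}+I^{1/2})$. Thus $I$ is bounded, and the functions $y$ form a precompact family in $L^2(0,\infty)$.

If $U/\gamma\to0$, then $|\varepsilon-U|\le\epsilon'\gamma+C_{\epsilon'}$ for every $\epsilon'>0$. Equation (17) then forces $I\to0$. This is impossible, because $I$ is at least the lowest Dirichlet eigenvalue of $-\partial_s^2+s$, which is positive.

Next suppose that two distinct pairs $(\varepsilon_i,M_i^2)$, $i=1,2$, are flat. At equal $\ell$,

$$
v_2-v_1=\ell^{-4/3}\big[M_2^2-M_1^2-(\varepsilon_2-\varepsilon_1)(2\ell+\varepsilon_1+\varepsilon_2-2U)\big], \tag{18}
$$

so $|v_2-v_1|\le C\ell^{-1/3}(1+s^{-1/2})$.

The Wronskian $K=y_1y_2'-y_2y_1'$ has the integrable derivative $(v_2-v_1)y_1y_2$. It vanishes at the axis. It also vanishes at the wall, since $K/s$ is integrable by Hardy's inequality. Consequently

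$$
\sup|K|\to0,\qquad \int(v_2-v_1)y_1y_2\,ds=0 .
$$

By Eq. (18), the second relation gives $\int y_1y_2\,ds=0$ if $\varepsilon_1=\varepsilon_2$, and $\int y_1y_2\,ds=O(\ell^{-2/3})$ otherwise.

On compact subsets of $s>0$, Eq. (3) bounds $v_1$ and $v_2$ uniformly for large $\ell$. Along a subsequence they have a common weak-$*$ limit $v_\infty$, while $y_1$ and $y_2$ converge in $L^2$ and locally in $C^1$. The two limits solve $y''=v_\infty y$ and have zero Wronskian, so they are linearly dependent. They are also orthonormal, which is a contradiction.

## 4. Dirac theory

For a fermion the trap is elementary. Consider a two-component field in the plane with mass $m\ge0$ and Hamiltonian

$$
H=-i\sigma_1\partial_x-i\sigma_2\partial_y+m\sigma_3+U-J,\qquad J=-i\partial_\theta+\tfrac12\sigma_3 .
$$

For half-integer $j$, write

$$
\psi=\frac1{\sqrt r}\begin{pmatrix}F\,e^{i(j-1/2)\theta}\\ iG\,e^{i(j+1/2)\theta}\end{pmatrix}.
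$$

We impose the MIT bag condition $F(1)=G(1)$ and choose

$$
U=m(1-u)+\tfrac12(1-\gamma). \tag{19}
$$

This is the classical trap of Sec. 2 plus one quantum term.

*The energy $\varepsilon_0=m+1/2$ is infinitely degenerate, with wave functions*

$$
\begin{pmatrix}F\\G\end{pmatrix}\propto w^je^{-mr^2/2}\begin{pmatrix}\sqrt{1+u}\\ \sqrt{1-u}\end{pmatrix},\qquad j=\tfrac12,\tfrac32,\dots \tag{20}
$$

*Every other eigenvalue satisfies $|\varepsilon-\varepsilon_0|>3/2$.*

The radial Hamiltonian acting on $(F,G)^T$ is

$$
H_j=i\sigma_2\partial_r+\frac jr\sigma_1+m\sigma_3+U-j .
$$

Put $r=\sin\chi$ and $(F,G)^T=e^{-i\sigma_2\chi/2}(P,Q)^T$. This unitary transformation acts as

$$
\sigma_1\to u\sigma_1+r\sigma_3,\qquad \sigma_3\to u\sigma_3-r\sigma_1,\qquad i\sigma_2\partial_r\to i\sigma_2\partial_r+\gamma/2 .
$$

The last term cancels the singular part of Eq. (19). With $E=\varepsilon-\varepsilon_0$ and $\kappa=ju/r-mr$, the eigenvalue problem becomes

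$$
Q'+\kappa Q=EP,\qquad -P'+\kappa P=(E+2j+2mu)Q,\qquad Q(1)=0. \tag{21}
$$

For each $j$, this is a bounded perturbation of the Bessel-type operator $i\sigma_2\partial_r+j\sigma_1/r$ with the same boundary condition. It is therefore self-adjoint with discrete spectrum, and $H$ is the direct sum over $j$.

At the light cylinder, the bag condition has turned into the zigzag condition, which is known to allow infinitely many zero modes [15]. Equation (21) also has the first-order structure behind the Aharonov-Casher modes [16]. A related structure protects the zero modes of uniformly tilted Dirac cones in a magnetic field [17].

At $E=0$, the first equation and the boundary condition force $Q=0$. Then $P\propto w^je^{-mr^2/2}$, which is normalizable exactly for $j\ge1/2$. This proves Eq. (20).

For $E\ne0$, the function $Q$ is nonzero. We take it real with $\int Q^2dr=1$, and brackets now denote averages with weight $Q^2$. Equation (21) gives

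$$
X\equiv\int_0^1(Q'+\kappa Q)^2dr=E^2+2E\big(j+m\langle u\rangle\big). \tag{22}
$$

Expanding $\int(Q'+\kappa Q+\eta Q)^2dr\ge0$, we also have

$$
X\ge\langle\eta'-2\kappa\eta-\eta^2\rangle \tag{23}
$$

whenever $\eta Q^2$ vanishes at both ends. This holds for all the choices below, since $Q=O(1-r)$ at the wall and $Q=O(r^{|j+1/2|+1/2})$ at the axis.

For $j\ge1/2$, choose $\eta=-2\kappa-(2u-1)/r$. Then

$$
\eta'-2\kappa\eta-\eta^2=4(j+mu)+3+\frac{(1-u)(2j+2-u)}{u(1+u)} .
$$

Thus $X\ge4\mu+3$, where $\mu=j+m\langle u\rangle>0$. If $|E|\le3/2$, Eq. (22) would instead give $X\le3\mu+9/4$.

For $j=-k\le-1/2$, the choices $\eta=2r\gamma^2$ and $\eta=2mr$ give, respectively,

$$
X\ge\langle2\gamma^2+4k\gamma+4mr^2\gamma^2\rangle\ge2+4k,
$$

$$
X\ge\langle2m+4kmu\rangle\ge4m\langle u\rangle .
$$

If $-3/2\le E<0$, Eq. (22) gives $X\le9/4+3k<2+4k$. If $0<E\le3/2$, it gives $X\le E^2-E+3X/4$, so that $X\le3<2+4k$. Both are contradictions, and the gap is proved.

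## 5. Fermion condensate

Magnetic catalysis rests on a degenerate level that carries a nonzero scalar density [1]. A rotational analogue was anticipated in Ref. [4]. The level (20) has this property, because each of its states satisfies $\bar\psi\psi=u\,\psi^\dagger\psi$.

At zero temperature, the condensate of the free field therefore jumps when the chemical potential crosses $\varepsilon_0$. The jump is

$$
\Sigma(r)=\frac{u\,e^{-mr^2}}{2\pi r}\sum_{j\ge1/2}\frac{w(r)^{2j}}{\int_0^1w(r')^{2j}e^{-mr'^2}dr'}. \tag{24}
$$

The series converges geometrically for $r<1$, since $w$ is strictly increasing. No ultraviolet cutoff is needed.

On the axis only $j=1/2$ contributes, and

$$
\Sigma(0)=\frac{e}{4\pi}\Big[\int_0^1w\,e^{-mr^2}dr\Big]^{-1}.
$$

For $m\gg\Omega$ this is asymptotic to $m\Omega/\pi$, the magnetic value $qB/2\pi$ at $qB=2m\Omega$. For $m=0$ it remains positive and of order $\Omega^2$. We have not shown that interactions generate a dynamical mass in this background.

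## 6. Summary

We obtained exact Landau levels from rigid rotation in flat spacetime. Unlike the potential of Ref. [4], the traps (4), (14) and (19) do not depend on the energy or angular momentum of the state. All the degenerate wave functions satisfy a local boundary condition at the light cylinder. The lowest scalar level has a gap of at least $\Omega$, or $7\Omega/4$ when $M\ge\Omega/2$. The Dirac level has a gap of at least $3\Omega/2$ for every mass.

The traps are external fields tuned to the mass and to $\Omega$, and we have neglected their back-reaction. They diverge at the wall and flatten a single level at fixed longitudinal momentum. For the scalar field, we proved that these last restrictions cannot be removed within the class (3).

The lowest scalar level is spanned by $f(r)\zeta^\ell$. The Laughlin functions $\prod_{i<k}(\zeta_i-\zeta_k)^2\prod_if(r_i)$ therefore lie entirely within it for any particle number, just as their counterparts do in a nonrelativistic rotating gas [3]. They provide a starting point for the interacting problem.

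## References

[1] V. P. Gusynin, V. A. Miransky and I. A. Shovkovy, Phys. Rev. Lett. **73**, 3499 (1994).

[2] N. R. Cooper, Adv. Phys. **57**, 539 (2008).

[3] N. K. Wilkin, J. M. F. Gunn and R. A. Smith, Phys. Rev. Lett. **80**, 2265 (1998).

[4] K. Mameda and A. Yamamoto, *Magnetism and rotation in relativistic field theory*, arXiv:1504.05826.

[5] N. Drukker, B. Fiol and J. Simón, *Gödel-type universes and the Landau problem*, arXiv:hep-th/0309199.

[6] C. Furtado, G. Q. Garcia, A. Guvendi and A. M. de M. Carvalho, *Holonomy classification, gyroscope precession, and Landau levels in Gödel-type spacetimes and their superfluid analog*, arXiv:2611.00568.

[7] P. Kravchuk and J. A. Mann, *AdS N-body problem at large spin*, arXiv:2412.12328.

[8] G. Duffy and A. C. Ottewill, Phys. Rev. D **67**, 044002 (2003).

[9] V. E. Ambruş and E. Winstanley, *Rotating fermions inside a cylindrical boundary*, arXiv:1512.05239.

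[10] S. Ebihara, K. Fukushima and K. Mameda, *Boundary effects and gapped dispersion in rotating fermionic matter*, arXiv:1608.00336.

[11] M. Buzzegoli and K. Tuchin, *Causal fermion states in magnetic field in a relativistic rotating frame and electromagnetic radiation by a rapidly rotating charge*, arXiv:2405.19530.

[12] G. N. Watson, *A Treatise on the Theory of Bessel Functions*, 2nd ed. (Cambridge University Press, 1944).

[13] M. M. Crum, Q. J. Math. **6**, 121 (1955).

[14] A. Comtet, Ann. Phys. **173**, 185 (1987).

[15] K. M. Schmidt, Q. J. Math. **46**, 509 (1995).

[16] Y. Aharonov and A. Casher, Phys. Rev. A **19**, 2461 (1979).

[17] T. Kawarabayashi, Y. Hatsugai, T. Morimoto and H. Aoki, *Generalized chiral symmetry and stability of zero modes for tilted Dirac cones*, arXiv:1101.4273.
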